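\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\hp}{\tfrac{\ii\pi}{2}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{mydef}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}
\begin{center}
\vspace*{2cm}
{\Large\bfseries Multi-soliton form factors of\\ branch-point twist fields\\
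in the sine-Gordon model\par}
\vspace{3cm}
\textbf{Abstract}\vspace{7mm}

\begin{minipage}{12.7cm}
R\'enyi entropies in a massive quantum field theory are given by correlation
functions of branch-point twist fields. In the sine-Gordon model the soliton
form factors of these fields have been determined for a single
soliton-antisoliton pair. We solve the twist field form factor equations for
any number of solitons, any real replica index $n>1$ and any $U(1)$ flux, at
every coupling which is not reflectionless. The solution is a multiple contour
integral. We locate its poles in the whole extended physical domain, bound its
growth and prove the cluster property. In the repulsive regime, and for flux
different from one half, we prove that it is the only solution of slow growth.
In particular, at zero flux every solution which stays bounded at large rapidity
is a multiple of this one.
\end{minipage}
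\vskip 1.5cm
{\small PACS numbers: 11.10.Kk, 02.30.Ik, 03.65.Ud}
\vskip 0.1cm
{\small Keywords: Form factors, twist fields, functional equations, integral formula}
\vskip 2cm
\end{center}

\newpage
\tableofcontents

\section{Introduction}
\label{sec:intro}

The bootstrap approach to massive integrable field theories took shape in the
late seventies, with the exact scattering matrix of the sine-Gordon solitons
\cite{ZZ} and the first exact two-particle matrix elements of local operators
\cite{KW}. The passage from two solitons to arbitrarily many took much longer.
Solitons backscatter, so the functional equations for these matrix elements,
or \textit{form factors}, are matrix equations, and from four particles on they
can no longer be diagonalized. They were solved by Smirnov \cite{Smirnov}.
Other integral representations were found in \cite{Luk95,Luk97,BFKZ}, and a
recent treatment is given in \cite{KS}.

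A second family of form factor equations arises from entanglement. The $n$-th
R\'enyi entropy of an interval is computed by a partition function on an
$n$-sheeted surface \cite{CC}. Cardy, Castro-Alvaredo and Doyon \cite{CCD} wrote
this partition function as a two-point function of \textit{branch-point twist
fields} and derived the equations obeyed by their form factors. In these
equations the period $2\pi\ii$ is replaced by $2\pi\ii n$ and the kinematic pole
splits in two. A system of the same form had been obtained earlier by
Niedermaier \cite{Niedermaier}, by varying the Unruh temperature. Attaching a
$U(1)$ flux to the branch point gives the fields which compute
symmetry-resolved entropies \cite{GS,HCC}.

When the scattering is diagonal, many-particle solutions are available.
Castro-Alvaredo and Levi \cite{CL} solved the sinh-Gordon equations up to six
particles. They met a new free parameter at each even particle number and fixed
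the solution by the cluster property \cite{DSC}. A sinh-Gordon formula for any
particle number is derived in \cite[Appendix A]{HCC}, and by continuation in the
coupling it describes the lightest sine-Gordon breather. For solitons, the
two-particle form factor was found in \cite{CD} in the repulsive regime, in
\cite{CH} in the attractive regime, and in \cite{HCC} in the presence of flux.
For the rational scattering matrix of the $SU(2)$ Thirring model, Pillin
\cite{Pillin} related Niedermaier's equations to hypergeometric solutions of the
quantum Knizhnik-Zamolodchikov equation. As far as we know, the form factors of
the sine-Gordon twist field with four or more solitons have not been determined.

This problem has two parts. One must produce a solution with the correct poles
on a domain $n$ times wider than usual. One must also single out the twist field
among infinitely many solutions. In a diagonal theory the second part amounts to
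counting degrees of polynomials, but that argument is lost once there is
backscattering. Here we settle the first part at all non-reflectionless
couplings (Theorems \ref{thm:exist} and \ref{thm:asymp}), and the second part in
the whole repulsive regime (Theorem \ref{thm:unique}). The uniqueness proof uses
the unitarity of the scattering matrix to turn the norm of a pole-free solution
into a subharmonic function on a cylinder. It shows that the bounded ambiguities
found in \cite{CL} have no counterpart for repulsive solitons.

We claim no originality for the shape of our integrand. It is what one obtains
formally by inserting the free field operators of Lukyanov \cite{Luk95,Luk97}
and of Jimbo, Konno and Miwa \cite{JKM} into the angular quantization trace used
for twist fields in \cite{CCD}. Integrals of this kind with an arbitrary period
were introduced by Jimbo and Miwa \cite{JM} for the correlation functions of the
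massless $XXZ$ chain. The local computations in Steps 3 and 5 of the proof of
Theorem \ref{thm:exist} follow the operator computations of
\cite[Propositions 3.1, 3.3 and 3.4]{JKM}. What we add is the control of the
integral on the entire extended physical domain, its asymptotics, and the
uniqueness theorem. All proofs deal directly with convergent integrals.

Section \ref{sec:model} fixes the notation. In Section \ref{sec:fun} we state
the functional equations and prove a vanishing theorem for their pole-free
solutions. The form factors are constructed and characterized in
Section \ref{sec:sol}, and Section \ref{sec:conclusion} lists what remains open.
The appendices contain the proofs concerning special functions and asymptotics.

\section{The sine-Gordon model and twist fields}
\label{sec:model}

We parametrize the coupling by $\xi=\beta^2/(8\pi-\beta^2)$. The regime $\xi>1$
is repulsive and has only the soliton and the antisoliton. For $\xi<1$ there are
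also breathers, labeled by the integers $1\le l<1/\xi$. Throughout the paper
\begin{equation}
\label{param}
\xi>0,\qquad 1/\xi\notin\ZZ,\qquad n>1,\qquad -\tfrac12\le\alpha\le\tfrac12 ,
\end{equation}
where the replica index $n$ and the flux $\alpha$ are real. The excluded values
of $\xi$ are the reflectionless points. We write
\begin{equation}
\omega\coloneqq2\pi n,\qquad s(\theta)\coloneqq\sinh(\theta/\xi),\qquad
\Lambda\coloneqq\pi\xi\,\ZZ_{\ge0}+\omega\,\ZZ_{\ge0}.
\end{equation}
The conditions \eqref{param} give $\pi\notin\Lambda$ and $s(\ii\pi)\ne0$.

\paragraph{Scattering matrix.}
We call a function $g(t)$ \textit{admissible} if it is even, holomorphic in a
strip around $\RR$, and $O(e^{-d|\re t|})$ in that strip for some $d>0$. For
such $g$ we set
\begin{equation}
S[g](\theta)\coloneqq-\exp\Big(-2\ii\int_0^\infty g(t)\sin(\theta t)\,\frac{\dd t}{t}\Big).
\end{equation}
The soliton-soliton amplitude is the meromorphic continuation of
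\begin{equation}
S_0\coloneqq S[g_0],\qquad
g_0(t)\coloneqq\frac{\sinh\frac{\pi(1-\xi)t}{2}}{2\cosh\frac{\pi t}{2}\,\sinh\frac{\pi\xi t}{2}} .
\end{equation}
Let $e_+,e_-$ be an orthonormal basis of $\CC^2$. In the basis $++,+-,-+,--$ the
scattering matrix \cite{ZZ}, composed with the permutation, reads
\begin{equation}
\label{Smat}
\check S(\theta)\coloneqq S_0(\theta)
\begin{pmatrix}1&0&0&0\\0&\mathsf c&\mathsf b&0\\0&\mathsf b&\mathsf c&0\\0&0&0&1\end{pmatrix},
\qquad
\mathsf b=\frac{s(\theta)}{s(\ii\pi-\theta)},\quad
\mathsf c=\frac{s(\ii\pi)}{s(\ii\pi-\theta)} .
\end{equation}
It satisfies the Yang-Baxter equation, $\check S(\theta)\check S(-\theta)=1$ and
$\check S(0)=-1$, and it is unitary for real $\theta$. It has an orthogonal
eigenbasis independent of $\theta$. The eigenvalue is $S_0$ on
$e_\pm\otimes e_\pm$ and $S_0\rho_\pm$ on $e_-\otimes e_+\pm e_+\otimes e_-$, where
\begin{equation}
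\label{rho}
\rho_+(\theta)=\frac{\sinh\frac{\ii\pi+\theta}{2\xi}}{\sinh\frac{\ii\pi-\theta}{2\xi}},
\qquad
\rho_-(\theta)=\frac{\cosh\frac{\ii\pi+\theta}{2\xi}}{\cosh\frac{\ii\pi-\theta}{2\xi}} .
\end{equation}
We denote by $\check S_j$ its action on the factors $j,j+1$ of $(\CC^2)^{\otimes k}$.

\paragraph{Twist fields.}
For integer $n$, take $n$ independent copies of the model. The field
$\mathcal T_\alpha$ creates a cut across which the copies are permuted
cyclically, and a soliton going through all $n$ copies acquires the phase
$e^{2\pi\ii\alpha}$. The ordinary branch-point twist field is $\mathcal T_0$.
We are interested in the normalized matrix elements
\begin{equation}
f_{\eps_1\dots\eps_k}(\theta_1,\dots,\theta_k)=
\frac{\langle0|\mathcal T_\alpha(0)|\theta_1,\dots,\theta_k\rangle_{\eps_1\dots\eps_k}}
{\langle0|\mathcal T_\alpha(0)|0\rangle},\qquad \eps_j=\pm,
\end{equation}
with all particles in the first copy. They are the components of a vector
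$f_k\in(\CC^2)^{\otimes k}$. Particles in the copies $n_1\ge\dots\ge n_k$ are
described, up to a constant phase, by $f_k$ at the points
$\theta_j+2\pi\ii(n_j-1)$ \cite{CCD,HCC}. The equations for $f_k$ make sense for
all real $n>1$.

\paragraph{Extended physical domain.}
With $y_j\coloneqq\im\theta_j$, the points just mentioned belong to the tube
\begin{equation}
\Dom\coloneqq\{\theta\in\CC^k\;:\;y_1\ge y_2\ge\dots\ge y_k\ge y_1-\omega\}.
\end{equation}
The poles allowed in $\Dom$ are located by the numbers
\begin{equation}
\eta_l\coloneqq\pi(1-l\xi),\qquad l\in\ZZ,\quad 0\le l<1/\xi .
\end{equation}
The value $l=0$ gives the kinematic pole and the others give the breather poles.

\paragraph{Minimal functions.}
The scalar part of the problem is solved in the standard way \cite{KW,CCD}. For
admissible $g$ let
\begin{equation}
\label{Mg}
M[g](\theta)\coloneqq-2\ii\sinh\frac{\theta}{2n}\,
\exp\Big(-\int_0^\infty\Big[\frac{g(t)\cos((\theta-\ii\pi n)t)}{\sinh(\pi nt)}
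-\frac{g(0)}{\pi nt}\Big]\frac{\dd t}{t}\Big).
\end{equation}

\begin{lemma}[Minimal functions]
\label{lem:min}
The function $M=M[g]$ is holomorphic for $-d<\im\theta<\omega+d$. Its only zeroes
with $0\le\im\theta\le\omega$ are simple zeroes at $0$ and $\ii\omega$. It satisfies
\begin{equation}
\label{Meq}
M(\theta)=S[g](\theta)\,M(-\theta),\qquad M(\ii\omega-\theta)=M(\theta),
\end{equation}
and, uniformly in closed substrips,
\begin{equation}
\label{Masy}
M(\theta)\sim\exp\Big(\pm\frac{1+g(0)}{2n}(\theta-\ii\pi n)\Big),\qquad\re\theta\to\pm\infty .
\end{equation}
Moreover, for $\xi>1$ one has $S_0\rho_\pm=S[g_\pm]$ with the admissible functions
\begin{equation}
\label{gpm}
g_+(t)\coloneqq g_0(t)+\frac{\sinh(\pi(\xi-1)t)}{\sinh(\pi\xi t)},\qquad
g_-(t)\coloneqq g_0(t)-\frac{\sinh(\pi t)}{\sinh(\pi\xi t)} .
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app:min}.
\end{proof}

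For $g=g_0$ and $g=g_\pm$ the relations \eqref{Meq} continue $M[g]$
meromorphically to $\CC$.

\section{Functional equations}
\label{sec:fun}

The following system is the single-copy form of the equations of
\cite{CCD,CD,CH,HCC} in the soliton sector.

\begin{mydef}
\label{def:sol}
A \emph{solution} is a sequence of meromorphic functions
$f_k\colon\CC^k\to(\CC^2)^{\otimes k}$, $k\ge0$, which are invariant under a
common shift of all rapidities, whose components vanish unless
$\eps_1+\dots+\eps_k=0$, and which have the following properties.
\begin{itemize}
\item[\rm(E)] Exchange:
$f_k(\dots,\theta_j,\theta_{j+1},\dots)=\check S_j(\theta_j-\theta_{j+1})\,
f_k(\dots,\theta_{j+1},\theta_j,\dots)$.
\item[\rm(C)] Cyclicity:
$f_{\eps_1\dots\eps_k}(\theta_1+\ii\omega,\theta_2,\dots,\theta_k)=
e^{2\pi\ii\alpha\eps_1}f_{\eps_2\dots\eps_k\eps_1}(\theta_2,\dots,\theta_k,\theta_1)$.
\item[\rm(A)] Analyticity: in a neighborhood of $\Dom$, the function $f_k$ has at
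most simple poles along the hyperplanes $\theta_p-\theta_q=\ii\eta_l$ and
$\theta_p-\theta_q=\ii\omega-\ii\eta_l$, with $p<q$ and $0\le l<1/\xi$, and it has
no other singularities.
\item[\rm(K)] Kinematic residue:
$\Res\limits_{\theta_1=\theta_2+\ii\pi}f_{\eps_1\dots\eps_k}(\theta_1,\dots,\theta_k)
=\ii\,\delta_{\eps_1+\eps_2,0}\,f_{\eps_3\dots\eps_k}(\theta_3,\dots,\theta_k)$.
\item[\rm(B)] Bound states: for $1\le l<1/\xi$, the residue of $f_k$ at
$\theta_1=\theta_2+\ii\eta_l$ lies in
$(e_-\otimes e_++(-1)^le_+\otimes e_-)\otimes(\CC^2)^{\otimes(k-2)}$.
\end{itemize}
\end{mydef}

In particular $f_k=0$ for odd $k$. Condition (B) is empty for $\xi>1$. For
$\xi<1$ it says that the residue has the quantum numbers of the $l$-th breather,
and the residue then defines the form factor containing that breather.

If two solutions agree at $k-2$ particles, their difference at $k$ particles has
no kinematic pole. The next theorem shows that in the repulsive regime such a
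difference must grow exponentially. The relevant exponent is
\begin{equation}
\label{gamma}
\gamma\coloneqq\frac{1+g_-(0)}{2n}=\frac{1}{4n}\Big(1-\frac1\xi\Big)>0 .
\end{equation}

\begin{mydef}
Let $\xi>1$ and $k\ge2$. A function $h\colon\CC^k\to(\CC^2)^{\otimes k}$ has
\emph{slow growth} if, for all pairwise distinct real $\theta_2,\dots,\theta_k$,
\begin{equation}
\label{slow}
\|h(\theta_1,\dots,\theta_k)\|=o\big(e^{(k-1)\gamma|\re\theta_1|}\big)
\qquad\text{as }\re\theta_1\to\pm\infty,
\end{equation}
uniformly in $0\le\im\theta_1\le\omega$.
\end{mydef}

\begin{theorem}
\label{thm:vanish}
Let $\xi>1$ and $k\ge2$. Let $h\colon\CC^k\to(\CC^2)^{\otimes k}$ be a
meromorphic function of slow growth which satisfies {\rm(E)}, {\rm(C)} and
{\rm(A)}, and whose residue at $\theta_1=\theta_2+\ii\pi$ vanishes. Then $h=0$.
\end{theorem}

\begin{proof}
We first remove the poles and the forced zeroes of $h$, and then apply the
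maximum principle in one variable.

\step{1}{absence of poles}
The hyperplane $\theta_1-\theta_2=\ii\pi$ is not contained in the polar set of
$h$. Let $p<q$. By (E) we can move $\theta_p$ and $\theta_q$ to the first two
positions without exchanging them with each other, and none of the matrices used
is singular along the whole hyperplane $\theta_p-\theta_q=\ii\pi$. So this
hyperplane is not polar either. For $\theta_p-\theta_q=\ii\omega-\ii\pi$, we move
$\theta_p$ to the first position and use (C) to replace it by
$\theta_p-\ii\omega$ in the last position. This brings us back to the previous
case. By (A), $h$ is holomorphic in a neighborhood of $\Dom$.

\step{2}{zeroes}
Fix distinct real $\theta_2,\dots,\theta_k$ and write
$h(z)=h(z,\theta_2,\dots,\theta_k)$. From (E) and (C),
\begin{equation}
\label{hqkz}
h(z)=\check S_1(z-\theta_2)\cdots\check S_{k-1}(z-\theta_k)\,P\,h(z+\ii\omega),
\end{equation}
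where $P$ is a constant unitary matrix. When two real rapidities coincide, (E)
lets us make them adjacent, and then $\check S(0)=-1$ forces $h$ to vanish. Hence
$h(\theta_j)=0$, and \eqref{hqkz} gives $h(\theta_j+\ii\omega)=0$. By
Lemma \ref{lem:min},
\begin{equation}
H(z)\coloneqq h(z)\prod_{j=2}^kM[g_-](z-\theta_j)^{-1}
\end{equation}
is holomorphic in a neighborhood of the strip $0\le\im z\le\omega$. By
\eqref{Masy}, \eqref{gamma} and \eqref{slow}, it tends to zero uniformly at both
ends of this strip.

\step{3}{an inequality across the boundary}
Put $T\coloneqq\check S/(S_0\rho_-)$. Equations \eqref{Meq} and \eqref{hqkz} give
\begin{equation}
H(z)=T_1(z-\theta_2)\cdots T_{k-1}(z-\theta_k)\,P\,H(z+\ii\omega).
\end{equation}
The matrix $T$ is normal, with eigenvalues $1/\rho_-$, $1/\rho_-$,
$\rho_+/\rho_-$ and $1$. For $y=\im z$ we have
\begin{equation}
\Big|\sinh\frac{\ii\pi+z}{2\xi}\Big|^2-\Big|\sinh\frac{\ii\pi-z}{2\xi}\Big|^2
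=\Big|\cosh\frac{\ii\pi-z}{2\xi}\Big|^2-\Big|\cosh\frac{\ii\pi+z}{2\xi}\Big|^2
=\sin\frac\pi\xi\,\sin\frac y\xi .
\end{equation}
Since $\xi>1$, this shows that $|\rho_-|\le1\le|\rho_+|$ for small $y\ge0$. All
singular values of $T$ are then at least $1$, and they equal $1$ for $y=0$. Thus
\begin{equation}
\label{ineq}
\|H(z)\|\ge\|H(z+\ii\omega)\|\quad\text{for small }\im z\ge0,
\qquad\text{with equality for real }z .
\end{equation}

\step{4}{the maximum principle}
Let $V$ be the $\ii\omega$-periodic function equal to $\|H(z)\|$ for
$0\le\im z\le\omega$. It is continuous by the equality in \eqref{ineq}, and it is
subharmonic off the lines $\im z\in\omega\ZZ$. On a small disc around a real
point $x$ we have $V(z)\ge\|H(z+\ii\omega)\|$. In the lower half of the disc this
is an equality, and in the upper half it is \eqref{ineq}. The right-hand side is
subharmonic and agrees with $V$ at $x$. Hence $V$ satisfies the sub-mean value
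inequality at $x$ as well.

So $V$ is a non-negative subharmonic function on the cylinder
$\CC/\ii\omega\ZZ$ which tends to zero at both ends. It must vanish. As
$\theta_2,\dots,\theta_k$ were arbitrary distinct real numbers, $h=0$.
\end{proof}

\begin{remark}
One cannot replace $o$ by $O$ in \eqref{slow}. For $k=2$ and $\alpha=\frac12$,
the function $M[g_-](\theta_1-\theta_2)\,(e_-\otimes e_+-e_+\otimes e_-)$
satisfies {\rm(E)} and {\rm(C)}, has no poles in $\Dom$, and grows exactly like
$e^{\gamma|\re\theta_1|}$.
\end{remark}

\section{The form factors $f_k$}
\label{sec:sol}

Let $S_2(z)$ be the double sine function with periods $\pi\xi$ and $\omega$, in
the convention of Appendix \ref{app:dsine}. The solution is built from
$G\coloneqq M[g_0]$ and the functions
\begin{equation}
\label{blocks}
\begin{gathered}
\chi(u)\coloneqq\frac{1}{S_2(\ii u-\frac\pi2)\,S_2(-\ii u-\frac\pi2)},\qquad
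\varphi(u)\coloneqq2\ii\,s(u+\hp)\,\chi(u),\\
\psi(u)\coloneqq\frac{1}{\varphi(u+\hp)\,\varphi(u-\hp)} .
\end{gathered}
\end{equation}
We shall also use the exponents
\begin{equation}
\kappa\coloneqq\frac{1}{2n}\Big(1+\frac1\xi\Big),\qquad
\mu\coloneqq\frac{|\alpha|}{n}-\frac\kappa2 .
\end{equation}

\begin{lemma}[Building blocks]
\label{lem:blocks}
The functions above have the following properties.
\begin{itemize}
\item[\rm(a)] $\chi$ is even and its poles lie in $\pm(\hp-\ii\Lambda)$. Those at
$\pm(\hp-\ii\pi\xi l)$ with $0\le l<1/\xi$ are at most simple. The residue $R$ of
$\chi$ at $-\hp$ satisfies
\begin{equation}
\label{Rsq}
R^2=-\frac{n\xi}{8\sin^2(\pi/\xi)\,S_2(\omega-\pi)^2}\ne0 .
\end{equation}
The poles of $\varphi$ lie in $(\hp-\ii\Lambda)\cup(\ii\omega-\hp+\ii\Lambda)$.
\item[\rm(b)] $\psi$ is holomorphic for $-\pi(1+\xi)<\im u<\omega+\pi(1+\xi)$, and
\begin{equation}
\label{nu}
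\nu(u)\coloneqq s(u+\ii\pi)\,\psi(u)=-\sinh\frac{u}{2n}\,S_2(\ii u-\pi)\,S_2(-\ii u-\pi)
\end{equation}
is an odd function.
\item[\rm(c)] $G$, $\varphi$ and $\psi$ are invariant under $u\mapsto\ii\omega-u$, and
\begin{equation}
\label{GGphi}
G(u+\hp)\,G(u-\hp)\,\varphi(u)=1 .
\end{equation}
\item[\rm(d)] As $\re u\to\pm\infty$,
\begin{equation}
G(u)\sim e^{\pm\frac\kappa2(u-\ii\pi n)},\qquad
\varphi(u)\sim e^{\mp\kappa(u-\ii\pi n)},\qquad
\psi(u)\sim e^{\pm2\kappa(u-\ii\pi n)} .
\end{equation}
For $\varphi$ and $\psi$ this is uniform when $\im u$ is bounded, and for $G$ it
is uniform as in Lemma \ref{lem:min}, with $d=\pi\min(1,\xi)$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app:dsine}.
\end{proof}

\paragraph{The integrand.}
Let $k=2m$. Given signs $\eps=(\eps_1,\dots,\eps_k)$ with sum zero, let
$j_1<\dots<j_m$ be the positions of the minus signs. We define
\begin{align}
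\Phi_j(u)&\coloneqq\chi(u-\theta_j)\prod_{p=1}^{j-1}\varphi(\theta_p-u)
\prod_{q=j+1}^{k}\varphi(u-\theta_q),\\
I_\eps(u|\theta)&\coloneqq e^{\frac\alpha n\left(\sum_p\theta_p-2\sum_au_a\right)}
\prod_{1\le p<q\le k}G(\theta_p-\theta_q)\prod_{a=1}^m\Phi_{j_a}(u_a)
\prod_{1\le a<b\le m}\psi(u_a-u_b).
\label{integrand}
\end{align}

\paragraph{The contours.}
Extend the rapidities to all integer indices by
$\theta_{j+k}\coloneqq\theta_j-\ii\omega$. Fix $\delta>0$ with
$7\delta<\pi\min(1,\xi)$ and $\Lambda\cap[\pi,\pi+\delta]=\emptyset$. The convex tube
\begin{equation}
\Dom_\delta\coloneqq\{\theta\in\CC^k\;:\;y_p-y_q>-\delta\text{ for all integers }p<q\}
\end{equation}
is a neighborhood of $\Dom$. By Lemma \ref{lem:blocks}(a), the poles of $\Phi_j$
lie in $U_j\cup D_j$, where
\begin{equation}
\begin{split}
U_j&\coloneqq\{\theta_p-\hp+\ii\pi\xi r\;:\;p\in\ZZ,\ p\le j,\ r\in\ZZ_{\ge0}\},\\
D_j&\coloneqq\{\theta_q+\hp-\ii\pi\xi r\;:\;q\in\ZZ,\ q\ge j,\ r\in\ZZ_{\ge0}\}.
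\end{split}
\end{equation}
For $\theta\in\Dom_\delta$, the set $U_j$ lies above the height
$y_j-\frac\pi2-\delta$ and $D_j$ lies below the height $y_j+\frac\pi2+\delta$.
Let $\Sigma_j$ be the strip $|\im u-y_j|<\frac\pi2+3\delta$.

\begin{mydef}
\label{def:contour}
Suppose $\theta\in\Dom_\delta$ and $U_j\cap D_j=\emptyset$. The contour $C_j$
consists of a horizontal line in $\Sigma_j$ which avoids $U_j\cup D_j$, oriented
from left to right, together with small anticlockwise circles around the points
of $U_j$ below the line and small clockwise circles around the points of $D_j$
above it.
\end{mydef}

Thus $C_j$ passes below $U_j$ and above $D_j$, and it is contained in $\Sigma_j$.
For $a<b$, $u_a\in\Sigma_{j_a}$ and $u_b\in\Sigma_{j_b}$ we have
\begin{equation}
\label{nopsi}
-\pi-7\delta<\im(u_a-u_b)<\omega+\pi+7\delta .
\end{equation}
By Lemma \ref{lem:blocks}(b), all factors $\psi$ in \eqref{integrand} are
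therefore holomorphic on $\Sigma_{j_1}\times\dots\times\Sigma_{j_m}$. This is the
reason for giving each variable its own strip: throughout $\Dom_\delta$, the
contours can be deformed independently of one another.

\begin{lemma}[Bound on the integrand]
\label{lem:bound}
Let $L(\theta)$ be the length of the set of $x\in\RR$ for which the number of
$p\in\{1,\dots,k\}$ with $\re\theta_p<x$ is odd. For every $c>0$ there is a
constant $K$ such that
\begin{equation}
\label{bound}
|I_\eps(u|\theta)|\le K\exp\Big(\mu L(\theta)-\frac1\xi\sum_{a=1}^m|\re(u_a-\theta_{j_a})|\Big)
\end{equation}
whenever $\theta\in\Dom_\delta$ and each $u_a\in\Sigma_{j_a}$ is at distance at
least $c$ from $U_{j_a}\cup D_{j_a}$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:asymp}.
\end{proof}

We can now state the existence theorem.

\begin{theorem}
\label{thm:exist}
Under the assumptions \eqref{param}, the multiple contour integrals
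\begin{equation}
\label{sol}
f_{\eps_1\dots\eps_{2m}}(\theta)=\mathcal N^m\int_{C_{j_1}}\!\dd u_1\cdots\int_{C_{j_m}}\!\dd u_m\;I_\eps(u|\theta),
\qquad
\mathcal N\coloneqq-\frac{2\sin(\pi/\xi)\,S_2(\omega-\pi)^2}{\pi n\xi\,G(\ii\pi)},
\end{equation}
continue meromorphically to $\CC^{2m}$. They form a solution in the sense of
Definition \ref{def:sol}, with $f_0=1$.
\end{theorem}

\begin{proof}
Translation invariance is clear. We work in $\Dom_\delta$ until the last step.

\step{1}{holomorphy}
The sets $U_j$ and $D_j$ meet only if $\theta_p-\theta_q=\ii\pi(1-l\xi)$ for some
$p\le j\le q$ and $l\in\ZZ_{\ge0}$. Since $\pi\notin\Lambda$, this excludes
$p\equiv q$ modulo $k$. It also excludes $q-p>k$, because then
$y_p-y_q>\omega-\delta>\pi$. Finally $y_p-y_q>-\delta$ and the choice of $\delta$
give $l<1/\xi$. So the contours exist off the hyperplanes
\begin{equation}
\label{hyper}
\theta_p-\theta_q=\ii\eta_l,\qquad 0<q-p<k,\quad0\le l<1/\xi ,
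\end{equation}
which are exactly those listed in (A). Off these hyperplanes, the integral
converges by Lemma \ref{lem:bound} and does not depend on the choice of lines, by
Cauchy's theorem. The contours can be kept fixed under small changes of $\theta$,
so the integral is holomorphic.

\step{2}{cyclicity}
The map $(\theta_1,\dots,\theta_k)\mapsto(\theta_2,\dots,\theta_{k+1})$ preserves
$\Dom_\delta$. By Lemma \ref{lem:blocks}(c),
\begin{equation}
G(\theta_1-\theta_q)=G(\theta_q-\theta_{k+1}),\qquad
\varphi(\theta_1-u)=\varphi(u-\theta_{k+1}).
\end{equation}
If $\eps_1=+$, these identities give
$I_\eps(u|\theta)=e^{2\pi\ii\alpha}I_{\eps_2\dots\eps_k\eps_1}(u|\theta_2,\dots,\theta_{k+1})$,
and the contours on both sides are the same. If $\eps_1=-$, we also substitute
$u_1=u'+\ii\omega$ and use
\begin{equation}
\begin{gathered}
\chi(u_1-\theta_1)=\chi(u'-\theta_{k+1}),\qquad
\varphi(u_1-\theta_q)=\varphi(\theta_q-u'),\\
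\psi(u_1-u_b)=\psi(u_b-u').
\end{gathered}
\end{equation}
Now $u'$ is the last integration variable, its contour separates $U_{k+1}$ from
$D_{k+1}$, and the exponential contributes $e^{-2\pi\ii\alpha}$. This proves (C).

\step{3}{exchange}
Write $z=\theta_j$ and $z'=\theta_{j+1}$, and suppose that $\theta$ lies in
$\Dom_\delta$ both before and after $z$ and $z'$ are exchanged. It suffices to
treat generic $\theta$, for which $U_{j+1}\cap D_j=\emptyset$. Both these sets
are symmetric in $z,z'$. A contour in $\Sigma_j\cap\Sigma_{j+1}$ which separates
them can serve as $C_j$ and as $C_{j+1}$, before and after the exchange. The
other contours and the other functions $\Phi_p$ are symmetric in $z,z'$. The
product of the functions $G$ supplies the factor $S_0(z-z')$. This settles the
case $(\eps_j,\eps_{j+1})=(+,+)$.

By \eqref{blocks}, $\Phi_j(u)$ and $\Phi_{j+1}(u)$ are obtained by multiplying
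one and the same symmetric function of $z,z'$ by $s(u-z'+\hp)$ and by
$s(z-u+\hp)$, respectively. The case $(-,+)$ thus follows from
\begin{equation}
\label{three}
s(\ii\pi-z+z')\,s(u-z'+\hp)=s(\ii\pi)\,s(u-z+\hp)+s(z-z')\,s(z'-u+\hp).
\end{equation}
To check \eqref{three}, note that both sides are linear combinations of
$e^{\pm u/\xi}$ and that they agree at $u=z-\hp$ and at $u=z'+\hp$. The case
$(+,-)$ follows from \eqref{three} with $(u,z,z')$ replaced by $(-u,-z',-z)$.

In the case $(-,-)$, two consecutive variables $u,u'$ run over the same contour,
and we must show that the integral, with the functions $G$ omitted, is symmetric
in $z,z'$. We have
\begin{equation}
s(u-z'+\hp)\,s(z-u'+\hp)-(z\leftrightarrow z')=s(z-z')\,s(u-u'+\ii\pi).
\end{equation}
Multiplying by $\psi(u-u')$ gives $s(z-z')\,\nu(u-u')$, which is antisymmetric
in $u,u'$. All remaining factors are symmetric in $u,u'$, so this term
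integrates to zero. This proves (E).

\step{4}{the poles are simple}
By Step 2 it suffices to consider a hyperplane
$\mathcal H=\{\theta_1-\theta_q=\ii\eta_l\}$ with $2\le q\le k$. Singularities in
codimension two are removable, so we work near a generic point of $\mathcal H$.
Since $\omega>2\pi$, no equation in \eqref{hyper} other than this one and its
shifts by $k$ holds at such a point. The contour $C_j$ is therefore pinched only
for $j\le q$, and only at the points
\begin{equation}
v_r\coloneqq\theta_1-\hp+\ii\pi\xi r,\qquad0\le r\le l .
\end{equation}
Because $\pi\notin\Lambda$ and $\pi\xi l<\omega$, no other point of $U_j$
approaches any $v_r$.

For $j\le q$, let $C_j'$ be the contour obtained by counting $v_0,\dots,v_l$ as
points of $D_j$ instead of $U_j$. It is not pinched on $\mathcal H$. Off
$\mathcal H$ we have
\begin{equation}
\label{split}
\int_{C_{j_a}}\dd u_a=\int_{C'_{j_a}}\dd u_a+\mathsf P_a,\qquad
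\mathsf P_a\coloneqq2\pi\ii\sum_{r=0}^l\Res_{u_a=v_r}\qquad(j_a\le q).
\end{equation}
Insert this in \eqref{sol} and expand. The term without any $\mathsf P_a$ is
holomorphic on $\mathcal H$. A term with exactly one $\mathsf P_a$ has at most a
simple pole, which comes from $\chi(v_r-\theta_q)$; see Lemma \ref{lem:blocks}(a).

All other terms vanish, because $\mathsf P_a\mathsf P_bI_\eps=0$ for $a\ne b$. To
see this, write $I_\eps$, up to a factor independent of $u$, as the product of
\begin{equation}
X(u)=\prod_{a=1}^m\Big(e^{-2\alpha u_a/n}\prod_{p=1}^k\chi(u_a-\theta_p)\Big)\prod_{a<b}\nu(u_a-u_b)
\end{equation}
and
\begin{equation}
Y(u)=\frac{\prod_{a}\prod_{p<j_a}s(\theta_p-u_a+\hp)\prod_{p>j_a}s(u_a-\theta_p+\hp)}
{\prod_{a<b}s(u_a-u_b+\ii\pi)} .
\end{equation}
The function $X$ is antisymmetric and has at most simple poles at $u_a=v_r$. So
its double residue at $(u_a,u_b)=(v_r,v_{r'})$ is antisymmetric in $r,r'$. The
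function $Y$ is multiplied by $(-1)^{k+m}$ when any one variable is shifted by
$\ii\pi\xi$. For generic values of the other variables it is regular at
$(v_r,v_{r'})$, since $s(\ii\pi)\neq0$, and its value there is symmetric in
$r,r'$. The sum over $r,r'$ is therefore zero. This proves (A).

\step{5}{the residues}
Now let $q=2$ and put $\Xi(u)\coloneqq\chi(u-\theta_1)\chi(u-\theta_2)$. Define
constants $d_r$ by
\begin{equation}
2\pi\ii\Res_{u=v_r}\Xi(u)=\frac{d_r}{\theta_1-\theta_2-\ii\eta_l}+O(1).
\end{equation}
For $l=0$ we have $d_0=-2\pi\ii R^2$. On $\mathcal H$,
\begin{equation}
\label{sines}
\begin{split}
s(u-\theta_2+\hp)&=(-1)^{l-r}s(u-v_r+\ii\pi),\\
s(\theta_1-u+\hp)&=(-1)^{r}s(v_r-u+\ii\pi).
\end{split}
\end{equation}
We go through the values of $(\eps_1,\eps_2)$.

For $(+,+)$ no contour is pinched and there is no pole.

For $(-,+)$ and $(+,-)$ only the term $\mathsf P_1$ is singular. The two
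integrands differ only in the factor $s(u_1-\theta_2+\hp)$, which is replaced by
$s(\theta_1-u_1+\hp)$. By \eqref{sines} at $u=v_r$, the two residues differ by
the factor $(-1)^l$.

For $(-,-)$ the singular terms are $\mathsf P_2$, with $u_1$ integrated over
$C_1'$, and $\mathsf P_1$, with $u_2$ integrated over $C_2'$. Fix
$u_3,\dots,u_m$ on their contours and let
\begin{equation}
W(w)\coloneqq e^{-2\alpha w/n}\prod_{p=3}^k\varphi(w-\theta_p)\prod_{b=3}^m\psi(w-u_b).
\end{equation}
By \eqref{sines} and the oddness of $\nu$, the coefficient of the pole is
proportional to
\begin{equation}
\label{mm}
\sum_{r=0}^ld_r\,W(v_r)\Big(\int_{C_1'}-\int_{C_2'}\Big)\,\nu(w-v_r)\,\Xi(w)\,W(w)\,\dd w .
\end{equation}
On $\mathcal H$ we have $\theta_1=v_0+\hp$ and $\theta_2=v_l-\hp$. With
$\zeta=\ii(w-v_r)$, formula \eqref{nu} gives
\begin{equation}
\label{cancel}
\begin{split}
\nu(w-v_r)\,\Xi(w)={}&\frac{S_2(\zeta-\pi)}{S_2(\zeta-\pi+\pi\xi(l-r))}\;
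\frac{S_2(-\zeta-\pi)}{S_2(-\zeta-\pi+\pi\xi r)}\\
&\times\frac{-\sinh\frac{w-v_r}{2n}}
{S_2(\ii(w-\theta_1)-\frac\pi2)\,S_2(-\ii(w-\theta_2)-\frac\pi2)} .
\end{split}
\end{equation}
The first two ratios are entire, by \eqref{S2shift}. Hence the poles of the
integrand of \eqref{mm} in $\Sigma_1\cup\Sigma_2$ belong to $U_1\cup D_2$. The
strips $\Sigma_1$ and $\Sigma_2$ overlap, so we can take the same line in $C_1'$
and $C_2'$. Since $U_1\subset U_2$ and $D_2\subset D_1$, the two contours then
have the same circles around the points of $U_1\cup D_2$. Therefore \eqref{mm}
vanishes. Together with the previous cases, this proves (B).

To finish the proof of (K), we compute the residue for $l=0$ and
$(\eps_1,\eps_2)=(-,+)$. Here $u_1=v_0$, $\theta_1=v_0+\hp$ and
$\theta_2=v_0-\hp$, so $\theta_1+\theta_2-2u_1=0$. For $p\ge3$ and $b\ge2$,
equations \eqref{GGphi} and \eqref{blocks} give
\begin{equation}
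\begin{split}
G(\theta_1-\theta_p)\,G(\theta_2-\theta_p)\,\varphi(v_0-\theta_p)&=1,\\
\varphi(\theta_1-u_b)\,\varphi(\theta_2-u_b)\,\psi(v_0-u_b)&=1 .
\end{split}
\end{equation}
What remains is the integrand for $\theta_3,\dots,\theta_k$. The circles attached
to $\theta_1$ and $\theta_2$ no longer enclose poles, so the contours reduce to
those for $\theta_3,\dots,\theta_k$. The residue is thus $f_{\eps_3\dots\eps_k}$
multiplied by
\begin{equation}
\mathcal N\,G(\ii\pi)\,d_0\cdot2\ii\,s(\ii\pi)
=4\pi\ii\,\mathcal N\,G(\ii\pi)\,R^2\sin\frac\pi\xi=\ii ,
\end{equation}
where we used \eqref{Rsq}. This proves (K).

\step{6}{continuation to $\CC^k$}
Relations (E) and (C) say that $f_k$ is fixed by certain operators on
meromorphic functions. By the Yang-Baxter equation, the relation
$\check S(\theta)\check S(-\theta)=1$ and charge conservation, these operators
define an action $w\mapsto\tau_w$ of the extended affine symmetric group. This
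group acts on $\CC^k$ by permutations and by translations in $\ii\omega\ZZ^k$,
and $\Dom$ is the tube over a closed alcove. The function $\tau_wf_k$ is
meromorphic on $w\Dom_\delta$, and these tubes cover $\CC^k$.

After decreasing $\delta$, we may assume that $\Dom_\delta$ meets $w\Dom_\delta$
only if $\Dom\cap w\Dom$ contains a point $\theta$. In that case $w$ is the
product of a power of the cyclic map of Step 2 and of reflections in walls of
the alcove which contain $\im\theta$. By Steps 2 and 3, $\tau_wf_k=f_k$ on the
tube over a small ball around $\im\theta$, and hence on the convex set
$\Dom_\delta\cap w\Dom_\delta$. So the functions $\tau_wf_k$ glue to a
meromorphic function on $\CC^k$ which satisfies (E) and (C).
\end{proof}

The behavior of this solution at large rapidities is as follows.

\begin{theorem}
\label{thm:asymp}
Let $k$ be even and let $f_k$ be given by \eqref{sol}.
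\begin{itemize}
\item[\rm(a)] For every $c>0$ there is a constant $K$ such that
$\|f_k(\theta)\|\le Ke^{\mu L(\theta)}$ for all $\theta\in\Dom$ whose real parts
are pairwise at least $c$ apart.
\item[\rm(b)] Let $\theta_1,\dots,\theta_k$ be real and distinct. For even $p$,
\begin{equation}
\label{cluster}
\lim_{t\to\pm\infty}f_k(\theta_1+t,\dots,\theta_p+t,\theta_{p+1},\dots,\theta_k)
=f_p(\theta_1,\dots,\theta_p)\otimes f_{k-p}(\theta_{p+1},\dots,\theta_k).
\end{equation}
If $\mu<0$, in particular if $\alpha=0$, this also holds for odd $p$, where both
sides are zero.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix \ref{app:asymp}.
\end{proof}

Combining these results with Theorem \ref{thm:vanish} characterizes \eqref{sol}
among all solutions.

\begin{theorem}
\label{thm:unique}
Let $\xi>1$, $n>1$ and $|\alpha|<\frac12$. There is exactly one solution with
$f_0=1$ for which every $f_k$ with $k\ge2$ has slow growth, and it is given by
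\eqref{sol}.
\end{theorem}
\begin{proof}
For fixed distinct real $\theta_2,\dots,\theta_k$ we have
$L(\theta)=|\re\theta_1|+O(1)$. The inequality $|\alpha|<\frac12$ is equivalent
to $\mu<\gamma$. So \eqref{sol} has slow growth, by Theorem \ref{thm:asymp}(a).
Let $\tilde f$ be another solution of slow growth with $\tilde f_0=1$, and
suppose that $\tilde f_{k-2}=f_{k-2}$. By (K), the difference $\tilde f_k-f_k$
satisfies the hypotheses of Theorem \ref{thm:vanish}, so it vanishes. The claim
follows by induction on $k$.
\end{proof}

Since $\gamma>0$, any solution which stays bounded as $\re\theta_1\to\pm\infty$
in the strip has slow growth, and is therefore a multiple of \eqref{sol}. No
cluster limit has to be prescribed to select the twist field $\mathcal T_0$: the
property \eqref{cluster} follows from boundedness. Uniqueness also gives two
identities which are not visible in the integral.

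\begin{corollary}
\label{cor}
Let $\xi>1$. For $|\alpha|<\frac12$, the functions \eqref{sol} are unchanged when
$\alpha$ and all signs $\eps_j$ are reversed. For $\alpha=0$ and
$\theta=\theta_1-\theta_2$,
\begin{equation}
\label{two}
f_{+-}=f_{-+}=\frac{\sin\frac\pi n}{2n\sinh\frac{\ii\pi-\theta}{2n}\,\sinh\frac{\ii\pi+\theta}{2n}}\,
\frac{M[g_+](\theta)}{M[g_+](\ii\pi)} .
\end{equation}
\end{corollary}
\begin{proof}
See Appendix \ref{app:two}.
\end{proof}

Formula \eqref{two} is the two-particle form factor of \cite{CD}.

\section{Concluding remarks}
\label{sec:conclusion}

In the repulsive sine-Gordon model, Theorems \ref{thm:exist} and
\ref{thm:unique} determine all normalized form factors of the branch-point twist
field, for every real $n>1$ and every flux $|\alpha|<\frac12$. As usual in the
bootstrap, the field is specified here by its form factor equations and its
behavior at large rapidity. For integer $n$, every term in the large-distance
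expansion of the R\'enyi entropy of an interval is then an explicit integral. We
have not studied the convergence of that expansion.

In the attractive regime we have proved the equations of the soliton sector and
the cluster property. We have not checked the further equations for the breather
form factors defined by the residues (B), and we have not proved uniqueness.
The proof of Theorem \ref{thm:vanish} does not apply there, because the
difference of two solutions may have breather poles and the exponent $\gamma$
becomes negative.

The proof of Theorem \ref{thm:vanish} uses little about the model. It needs the
absence of bound states, unitarity, the value $\check S(0)=-1$, and a scalar
amplitude whose modulus bounds the singular values of $\check S$ from below just
above the real axis. It would be interesting to find out which growth exponents
the same argument gives for other theories with backscattering, such as the
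$O(N)$ sigma model.

\appendix

\section{Minimal functions}
\label{app:min}

We prove Lemma \ref{lem:min}. Put $v=\theta-\ii\pi n$, so that
$M=2\cosh(v/2n)\,e^{-E(v)}$, where $E(v)$ is the integral in \eqref{Mg}. This
integral is even and holomorphic for $|\im v|<\pi n+d$. That gives the holomorphy
of $M$, its zeroes, and the second relation in \eqref{Meq}. The first relation
follows from
\begin{equation}
\cos((\theta-\ii\pi n)t)-\cos((\theta+\ii\pi n)t)=2\ii\sin(\theta t)\sinh(\pi nt).
\end{equation}

The integrand of $E$ is even in $t$ and holomorphic near $\RR$. So $E$ is half of
its integral over $\RR+\ii c$ for small $c>0$, and on this line the subtracted
term integrates to zero. Hence
\begin{equation}
E(v)=\frac14\Big(\int_{\RR+\ii c}+\int_{\RR-\ii c}\Big)\frac{g(t)\,e^{\ii vt}}{t\sinh(\pi nt)}\,\dd t .
\end{equation}
Moving the lower line up across the double pole at $t=0$ gives
$E(v)=-g(0)v/2n+O(e^{-c\re v})$. Together with the evenness of $E$, this proves
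\eqref{Masy}.

Finally, for $-1<x<1$ and real $\theta$,
\begin{equation}
\label{fourier}
\exp\Big(-2\ii\int_0^\infty\frac{\sinh(x\pi\xi t)}{\sinh(\pi\xi t)}\sin(\theta t)\frac{\dd t}{t}\Big)
=\frac{\cosh\frac{\theta-\ii\pi\xi x}{2\xi}}{\cosh\frac{\theta+\ii\pi\xi x}{2\xi}} .
\end{equation}
Indeed, both sides equal $1$ at $\theta=0$ and have the logarithmic derivative
$-\ii\xi^{-1}\sin(\pi x)/(\cosh(\theta/\xi)+\cos(\pi x))$. The right-hand side of
\eqref{fourier} is $\rho_+$ for $x=1-1/\xi$ and $\rho_-$ for $x=-1/\xi$. This
gives \eqref{gpm}.

\section{The double sine function}
\label{app:dsine}

We use the following standard facts \cite{JM,Ruijsenaars,KK}, with
$\omega_1=\pi\xi$ and $\omega_2=\omega$. For $0<\re z<\omega_1+\omega_2$,
\begin{equation}
\label{S2int}
\log S_2(z)=\int_0^\infty\Big[\frac{\sinh((2z-\omega_1-\omega_2)t)}{\sinh(\omega_1t)\sinh(\omega_2t)}
-\frac{2z-\omega_1-\omega_2}{\omega_1\omega_2t}\Big]\frac{\dd t}{2t}.
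\end{equation}
The function $S_2$ is meromorphic in $\CC$ and satisfies
\begin{equation}
\label{S2shift}
\begin{gathered}
\frac{S_2(z)}{S_2(z+\omega_1)}=2\sin\frac{\pi z}{\omega_2},\qquad
\frac{S_2(z)}{S_2(z+\omega_2)}=2\sin\frac{\pi z}{\omega_1},\\
S_2(z)S_2(-z)=-4\sin\frac{\pi z}{\omega_1}\sin\frac{\pi z}{\omega_2}.
\end{gathered}
\end{equation}
Its zeroes are the points $-r_1\omega_1-r_2\omega_2$ and its poles are the points
$(r_1+1)\omega_1+(r_2+1)\omega_2$, counted once for each pair
$r_1,r_2\in\ZZ_{\ge0}$. Near $z=0$ one has
$S_2(z)\sim2\pi z/\sqrt{\omega_1\omega_2}$. As $\im z\to\pm\infty$, uniformly for
bounded $\re z$,
\begin{equation}
\label{S2asy}
S_2(z)\sim\exp\Big(\pm\frac{\pi\ii}{2\omega_1\omega_2}
\Big[\Big(z-\frac{\omega_1+\omega_2}{2}\Big)^2-\frac{\omega_1^2+\omega_2^2}{12}\Big]\Big).
\end{equation}

We now prove Lemma \ref{lem:blocks}. Applying \eqref{S2shift} to \eqref{blocks} gives
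\begin{equation}
\label{phipsi}
\begin{split}
\varphi(u)&=\frac{1}{S_2(\ii u+\omega-\frac\pi2)\,S_2(-\ii u-\frac\pi2)},\\
\psi(u)&=-2\ii\sinh\frac{u}{2n}\,S_2(\ii u+\omega-\pi)\,S_2(-\ii u-\pi).
\end{split}
\end{equation}
The positions of the poles in (a) and (b), formula \eqref{nu}, and the invariance
under $u\mapsto\ii\omega-u$ can be read off from \eqref{blocks} and
\eqref{phipsi}.

At $u=-\hp+\ii\pi\xi l$ with $0\le l<1/\xi$, the factor $S_2(\ii u-\frac\pi2)$
has a simple zero because $\pi\xi l<\omega$. The factor $S_2(-\ii u-\frac\pi2)$
does not vanish there because $\pi\notin\Lambda$. For $l=0$ we obtain
\begin{equation}
R=\frac{\sqrt{\omega_1\omega_2}}{2\pi\ii\,S_2(-\pi)},\qquad
S_2(-\pi)=-2\sin\frac\pi\xi\;S_2(\omega-\pi),
\end{equation}
and this gives \eqref{Rsq}.

For \eqref{GGphi}, note that
$2\cosh\frac{\pi t}{2}\,(1+g_0(t))=\sinh\frac{\pi(1+\xi)t}{2}\big/\sinh\frac{\pi\xi t}{2}$.
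For real $v$, equations \eqref{S2int} and \eqref{phipsi} then yield
\begin{equation}
\label{logphi}
\log\varphi(\ii\pi n+v)=2\int_0^\infty\Big[\frac{(1+g_0(t))\cosh\frac{\pi t}{2}\,\cos(vt)}{\sinh(\pi nt)}
-\frac{1+g_0(0)}{\pi nt}\Big]\frac{\dd t}{t}.
\end{equation}
On the other hand, for $|\im v|<\pi n$,
\begin{equation}
\label{logG}
\log G(\ii\pi n+v)=-\int_0^\infty\Big[\frac{(1+g_0(t))\cos(vt)}{\sinh(\pi nt)}
-\frac{1+g_0(0)}{\pi nt}\Big]\frac{\dd t}{t},
\end{equation}
because the right-hand side with $g_0$ replaced by $0$ equals $\log(2\cosh(v/2n))$.
The sum of \eqref{logG} at $v+\hp$ and at $v-\hp$ is minus \eqref{logphi}. This
proves \eqref{GGphi}.

Part (d) follows from \eqref{S2asy} and \eqref{phipsi} for $\varphi$, and then
from \eqref{blocks} for $\psi$. For $G$ it is \eqref{Masy}, since
$1+g_0(0)=n\kappa$.

\section{Asymptotic behavior}
\label{app:asymp}

\paragraph{Proof of Lemma \ref{lem:bound}.}
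Under the hypotheses, the arguments of $G$, $\varphi$, $\chi$ and $\psi$ in
\eqref{integrand} have bounded imaginary parts and stay away from the poles. If
$x$ denotes the real part of the argument, Lemma \ref{lem:blocks}(d) and
\eqref{blocks} bound these four functions by constant multiples of
\begin{equation}
e^{\kappa|x|/2},\qquad e^{-\kappa|x|},\qquad e^{-\kappa|x|-|x|/\xi},\qquad e^{2\kappa|x|},
\end{equation}
respectively. Place a charge $+1$ at each point $\re\theta_p$ and a charge $-2$
at each point $\re u_a$. Denote these charges by $\sigma_i$ and their positions
by $x_i$. Apart from a constant and the factors
$e^{-|\re(u_a-\theta_{j_a})|/\xi}$, the modulus of $I_\eps$ is at most the
exponential of
\begin{equation}
\label{coulomb}
\frac\kappa2\sum_{i<i'}\sigma_i\sigma_{i'}|x_i-x_{i'}|+\frac\alpha n\sum_i\sigma_ix_i
=-\int_\RR\Big(\frac\kappa2Q(x)^2+\frac\alpha nQ(x)\Big)\dd x .
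\end{equation}
Here $Q(x)$ is the total charge to the left of $x$, and the equality holds
because the charges add up to zero.

We have $|\alpha|/n\le1/(2n)<\kappa$. If $Q$ is even, it follows that
$|\alpha Q|/n-\kappa Q^2/2\le0$. If $Q$ is odd, then
\begin{equation}
\frac{|\alpha Q|}{n}-\frac\kappa2Q^2
=\mu+(|Q|-1)\Big(\frac{|\alpha|}{n}-\frac\kappa2(|Q|+1)\Big)\le\mu .
\end{equation}
The parity of $Q(x)$ is that of the number of points $\re\theta_p$ to the left of
$x$. So \eqref{coulomb} is at most $\mu L(\theta)$, which proves \eqref{bound}.

\paragraph{Proof of Theorem \ref{thm:asymp}(a).}
The points of $U_j\cup D_j$ near $\Sigma_j$ lie on the $k$ vertical lines through
$\theta_1,\dots,\theta_k$, which are at least $c$ apart. On the line through
$\theta_p$ they belong to the translate by $\theta_p$ of a fixed finite set. We
can therefore choose the line and the circles of $C_j$ at a distance from
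$U_j\cup D_j$ which is bounded below independently of $\theta$. The number of
circles is bounded. Integrating \eqref{bound} gives the claim.

\paragraph{Proof of Theorem \ref{thm:asymp}(b).}
For odd $p$ we have $L=|t|+O(1)$, and the claim follows from part (a). Let $p$ be
even, so that $L$ is constant for large $|t|$. Use lines at a fixed height and
circles of a fixed small radius, and shift $u_a\mapsto u_a+t$ for those $a$ with
$j_a\le p$. The rapidities and integration variables now fall into two groups,
according to whether they have been shifted. By \eqref{bound}, circles attached
to rapidities of the other group contribute $O(e^{-|t|/\xi})$. The rest of each
contour does not depend on $t$, and \eqref{bound} provides an integrable majorant
on it. It remains to find the pointwise limit of the integrand.

Consider a variable $z+t$ of charge $\sigma$ in the first group and a variable
$z'$ of charge $\sigma'$ in the second. They are coupled by one of the functions
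$G$, $\varphi$, $\psi$, always with the argument $z+t-z'$. By
Lemma \ref{lem:blocks}(d), this factor is asymptotic to
\begin{equation}
\label{cross}
\exp\Big(\pm\frac\kappa2\,\sigma\sigma'(z+t-z'-\ii\pi n)\Big),\qquad t\to\pm\infty .
\end{equation}
The total charges of the two groups are $Q_0=\eps_1+\dots+\eps_p$ and $-Q_0$.

If $Q_0=0$, the product of all the factors \eqref{cross} equals $1$. The
integrand then tends to
$I_{\eps_1\dots\eps_p}\,I_{\eps_{p+1}\dots\eps_k}$, and the remaining contours
are those of $f_p$ and $f_{k-p}$. If $Q_0\ne0$, then $|Q_0|\ge2$ and the
integrand is $O(\exp(-\kappa Q_0^2|t|/2+|\alpha Q_0t|/n))$, which tends to zero.
Dominated convergence gives \eqref{cluster}.

\section{Charge conjugation and the case $k=2$}
\label{app:two}

We prove Corollary \ref{cor}. The matrix \eqref{Smat} commutes with the reversal
of all signs. Reversing the signs in a solution with flux $-\alpha$ therefore
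gives a solution with flux $\alpha$, with the same $f_0$ and the same growth. The
first statement follows from Theorem \ref{thm:unique}.

Now let $\alpha=0$ and let $F(\theta)$ be the right-hand side of \eqref{two}. Its
first factor is even and $\ii\omega$-periodic. In the strip
$0\le\im\theta\le\omega$ this factor has only simple poles at $\ii\pi$ and
$\ii\omega-\ii\pi$, and its residue at $\ii\pi$ is $\ii$. By Lemma \ref{lem:min},
the function $F(\theta_1-\theta_2)(e_-\otimes e_++e_+\otimes e_-)$ satisfies (E),
(C), (A) and (K) with $f_0=1$. By \eqref{Masy} its growth exponent is
\begin{equation}
\frac{1+g_+(0)}{2n}-\frac1n=-\frac\kappa2<\gamma .
\end{equation}
Theorem \ref{thm:vanish}, applied to the difference between this function and
$f_2$, gives \eqref{two}.

\end{document}
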